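\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\norm[1]{\|#1\|}
\newcommand\Haus{{\sf Haus}}
\newcommand\reach{{\sf reach}}
\let\hat\widehat

\title{A Short Proof of the Local Center Manifold Theorem\\ for Solution Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution manifold is the zero set of a function $\Psi:\R^d\to\R^s$, $s<d$, whose Jacobian has full rank there.
Chen's local center manifold theorem states that, under the gradient flow of the squared residual, the points attracted to a given solution form an $s$-dimensional manifold.
We prove it from one differential inequality and the implicit function theorem, with no invariant manifold theory.
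The flow and its variational equation together form a system of the same kind as the flow alone, so the elementary argument for convergence of the flow also gives convergence of its derivative.
The proof needs one derivative fewer than the original statement and shows that the manifold is embedded.
We also give short proofs of Chen's four other theorems, whose explicit constants need correction.
\end{abstract}

\section{Introduction}

Let $\Psi:\R^d\to\R^s$ with $s<d$, and let
$$
M=\{x:\Psi(x)=0\}
$$
be its solution manifold, which we take to be nonempty.
Density level sets and parameter sets defined by moment equations are of this form.
Chen \cite{chen} developed a general theory of such sets and proposed to compute them by descending
$$
f(x)=\Psi(x)^T\Lambda\Psi(x)
$$
from random initial points, where $\Lambda$ is symmetric and positive definite.
Write $\pi^t(x)$ for the position at time $t$ of the solution of $\xi'=-\nabla f(\xi)$ started at $x$, and $\pi^\infty(x)$ for its limit when there is one.
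The basin of attraction of $z\in M$ is
$$
A(z)=\{x:\pi^\infty(x)=z\}.
$$

Five theorems are presented in \cite{chen}.
We regard the local center manifold theorem, which says that $A(z)$ is an $s$-dimensional manifold, as the main one.
It is the only one whose proof calls on the methods of invariant manifold theory.
Its difficulty is that $z$ is not an isolated equilibrium, so the flow does not contract along $M$.

\medskip
\emph{Main results.}
\begin{enumerate}
\item {\bf Local center manifold theorem.}
We prove the full theorem under weaker assumptions (Theorem~\ref{thm:main}).
The whole proof, including its one lemma, is Appendix~\ref{sec:pfmain}.
\item {\bf Smoothness of the limit map.}
Repeating the argument shows that $\pi^\infty$ is a $C^k$ submersion when $\Psi$ is $C^{k+1}$ (Proposition~\ref{prop:Ck}).
\item {\bf The other four theorems.}
We prove the theorems on smoothness, stability, the gradient flow and gradient descent (Theorems~\ref{thm:reach}--\ref{thm:alg}).
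Their constants have to be changed (Example~\ref{ex:counter}).
None of them is used for Theorem~\ref{thm:main}.
\end{enumerate}

The argument in \cite{chen} follows the Lyapunov--Perron method.
It builds on Hessian estimates and a convergence theorem for the flow, splits the flow into tangent and normal parts, and parametrizes the basin through an integral equation on $[0,\infty)$.
On this route one must know that the integral equation has a unique solution that depends differentiably on its data.

The closest recent work is that of Boumal, Criscitiello and Rebjock \cite[Propositions 4.3 and 4.4]{bcr}, extended by Sontag \cite{sontag}.
For $C^\infty$ Polyak--{\L}ojasiewicz functions, they show that the limit map is a submersion and obtain the basins as its fibers.
We finish in the same way.
The hard step is the differentiability of the limit map, which they take from a theorem of Falconer \cite{falconer} that rests on the center stable manifold theorem \cite{hps}.
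Related results are the invariant foliations of \cite{psw} and a lemma of Qiao \cite[Lemma 3]{qiao} stating that the limit map of a $C^2$ flow onto a compact density ridge is $C^1$.
Differentiability of limit maps is therefore known.
Our contribution is to obtain it with no estimate beyond the one that proves convergence.

\medskip
\emph{Outline.}
Section~\ref{sec:basin} states the main theorem and explains the idea.
Section~\ref{sec:other} treats the other four theorems, and Section~\ref{sec:discuss} discusses the method.
Proofs are in the appendix.

\medskip
\emph{Notations.}
We use $\norm{\cdot}$ for the Euclidean norm and its operator norm, $\norm{\cdot}_{\max}$ for the largest absolute entry, and $\partial_v$ for the derivative in the direction $v$.
The Jacobian of a map $R$ is $G_R$, and $L_R$ is the Lipschitz constant of $G_R$ in operator norm.
As in \cite{chen}, $\norm{\Psi}^*_{\infty,k}$ is the largest supremum norm among the components of $\Psi$ and their partial derivatives up to order $k$, and $M\oplus r=\{x:d(x,M)\le r\}$.
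The extreme eigenvalues of $\Lambda$ are $\Lambda_{\min}$ and $\Lambda_{\max}$.
We put $\Phi=\Lambda^{1/2}\Psi$, so that
$$
f=\norm{\Phi}^2,\qquad \nabla f=2G_\Phi^T\Phi .
$$

\section{Basins of attraction and their geometry}\label{sec:basin}

\subsection{Assumptions}

The assumptions of \cite{chen} are as follows.
\begin{description}
\item[(D-k)] $\Psi$ is $k$ times differentiable and $\norm{\Psi}^*_{\infty,k}<\infty$.
\item[(F)] For some $\lambda_0,\delta_0,c_0>0$, all $s$ singular values of $G_\Psi$ exceed $\lambda_0$ on $M\oplus\delta_0$, and $\norm{\Psi}_{\max}>c_0$ outside $M\oplus\delta_0$.
\end{description}
If $\Psi$ is $C^1$ and $G_\Psi(z)$ has rank $s$ at $z\in M$, the implicit function theorem makes $M$ a $(d-s)$-dimensional manifold near $z$.
Its normal space at $z$ is the row space of $G_\Psi(z)$.

\subsection{Analysis of the basins}

The following contains \cite[Theorem 8]{chen}.

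\begin{theorem}[Local center manifold theorem]\label{thm:main}
Let $z\in M$. Suppose that $\Psi$ is $C^2$ and that $G_\Psi(z)$ has rank $s$.
Then $A(z)$ is an $s$-dimensional embedded $C^1$ submanifold of $\R^d$.
In particular, under (D-3) and (F) this holds for every $z\in M$.
\end{theorem}

For the proof we slightly enlarge the class of equations.
Let $R$ be a $C^1$ map into $\R^m$ and $B$ a continuous map into $\R^{n\times m}$, both defined on an open subset of $\R^n$.
We call the system
\begin{equation}\label{eq:system}
\xi'=-B(\xi)R(\xi)
\end{equation}
\emph{damped at $z$} if $R(z)=0$ and $w^TG_R(z)B(z)w>0$ for all $w\ne0$.
The gradient flow in Theorem~\ref{thm:main} is damped at $z$: take $R=\Phi$ and $B=2G_\Phi^T$, so that $G_RB=2G_\Phi G_\Phi^T$.

\begin{lemma}\label{lem:conv}
If \eqref{eq:system} is damped at $z$, there are a neighborhood $U$ of $z$ and $a,r>0$ with the following property.
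Every maximal solution starting in $U$ exists for all $t\ge0$, converges to a zero $\xi(\infty)$ of $R$, and satisfies
$\norm{\xi(t)-\xi(\infty)}\le re^{-at}$.
\end{lemma}

Lemma~\ref{lem:conv} is the classical finite-length argument of {\L}ojasiewicz and Polyak \cite{loj,polyak}.
Recent versions appear in \cite{os}, \cite[Lemma 2.1]{bcr} and \cite[Lemma 2]{qiao}.

The key observation is that \emph{a damped system, taken together with its variational equation, is again damped}.
Applied to this doubled system, Lemma~\ref{lem:conv} says that $\pi^t$ and its Jacobian both converge uniformly near $z$.
So $\pi^\infty$ is a $C^1$ retraction onto $M$ there, and $A(z)$ is one of its regular level sets.

Doubling repeatedly gives higher derivatives.

\begin{proposition}\label{prop:Ck}
Let $\Psi$ be $C^{k+1}$, $k\ge1$, with $G_\Psi$ of rank $s$ on $M$.
Then $\mathcal A_M=\bigcup_{z\in M}A(z)$ is open and $\pi^\infty:\mathcal A_M\to M$ is a $C^k$ submersion.
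The tangent space of $A(z)$ at $z$ is the normal space of $M$.
\end{proposition}

\section{Smoothness, stability, and convergence}\label{sec:other}

We turn to Theorems 3, 5, 7 and 9 of \cite{chen}.
Recall that $\reach(M)$ is the supremum of the $r$ such that each point of $M\oplus r$ has a unique nearest point in $M$.
The lower bound for the reach and the convergence radius given in \cite{chen} are
$$
r_c=\min\Big\{\frac{\delta_0}{2},\frac{\lambda_0}{\norm{\Psi}^*_{\infty,2}}\Big\},
\qquad
\delta_c=\min\Big\{\delta_0,\frac{\Lambda_{\min}\lambda_0^2}{8d\Lambda_{\max}\norm{\Psi}^*_{\infty,2}\norm{\Psi}^*_{\infty,3}}\Big\}.
$$
Because these norms are taken entry by entry, both quantities can be too large.

\begin{example}[Failure of the entrywise constants]\label{ex:counter}
Let $d=2m\ge4$, $s=2$ and $\Lambda=I$.
With $u=x_1+\dots+x_m$, $v=x_{m+1}+\dots+x_{2m}$ and $\tau=1+\tanh u$, set
$$
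\Psi(x)=(1+\tau\cos v,\ \tau\sin v).
$$
Then $M=\{u=0,\ v\in\pi+2\pi\mathbb Z\}$, so $\reach(M)=d(0,M)=\pi/\sqrt m$.
The norms $\norm{\Psi}^*_{\infty,k}$ are finite and do not depend on $m$.
The singular values of $G_\Psi$ are $\sqrt m\,\tau$ and $\sqrt m/\cosh^2u$.

Take $\delta_0=7/\sqrt m$.
We have $|u|\le7$ on $M\oplus\delta_0$ and $|u|>6$ outside it, and $\norm{\Psi}\ge|\tanh u|$.
Thus (F) holds with $c_0=1/2$ and $\lambda_0=c\sqrt m$ for an absolute constant $c>0$.
For large $m$,
$$
r_c=3.5/\sqrt m>\reach(M),\qquad \delta_c=7/\sqrt m>d(0,M).
$$
Since $f=1+2\tau\cos v+\tau^2$, the gradient flow and the gradient descent iterates started at $0$ keep $v=0$ and never approach $M$.
This contradicts Theorems 3, 7(1) and 9 of \cite{chen}, and also Theorem 5(3) with $\tilde\Psi=\Psi$.
\end{example}

We use instead the quantities
$$
r_*=\frac{\lambda_0}{L_\Psi},\qquad
\delta_*=\frac{\lambda_0}{4L_\Psi}\sqrt{\frac{\Lambda_{\min}}{\Lambda_{\max}}}.
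$$
Under (D-2) and (F), $0<L_\Psi\le d\sqrt s\,\norm{\Psi}^*_{\infty,2}$.
If the derivatives in $\norm{\Psi}^*_{\infty,k}$ are measured in operator norm, then $\norm{\Psi}^*_{\infty,2}\ge L_\Psi$ and $\norm{\Psi}^*_{\infty,3}\ge\lambda_0$.
With that reading $r_c\le r_*$ and $\delta_c\le\delta_*$, so the results below recover the original radii.

\subsection{Smoothness and stability of solution manifolds}

\begin{theorem}[Smoothness theorem]\label{thm:reach}
Under (D-2) and (F), $\reach(M)\ge r_*$.
\end{theorem}

The proof is Federer's argument \cite{federer}, as in \cite{chen}. Only the norm changes.

\begin{theorem}[Stability theorem]\label{thm:stab}
Let $\Psi$ satisfy (D-2) and (F), and let $\tilde\Psi$ satisfy (D-2) and have zero set $\tilde M$. Put
$$
\epsilon_0=\sup\norm{\tilde\Psi-\Psi},\qquad
\epsilon_1=\sup\norm{G_{\tilde\Psi}-G_\Psi},\qquad
\epsilon_2=L_{\tilde\Psi-\Psi}.
$$
Suppose that $\epsilon_0\le c_0/2$, $\epsilon_1<\lambda_0$ and $\eta=\epsilon_0/(\lambda_0-\epsilon_1)<\delta_0$. Then:
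\begin{enumerate}
\item $\tilde\Psi$ satisfies (F) with constants $\lambda_0-\epsilon_1$, $\delta_0-\eta$ and some $\tilde c_0>0$;
\item the Hausdorff distance satisfies $\Haus(M,\tilde M)\le\eta$;
\item $\reach(\tilde M)\ge(\lambda_0-\epsilon_1)/(L_\Psi+\epsilon_2)$.
\end{enumerate}
\end{theorem}

Each $\epsilon_j$ is at most $d\sqrt s\,\norm{\tilde\Psi-\Psi}^*_{\infty,j}$.
So the hypotheses hold when $\norm{\tilde\Psi-\Psi}^*_{\infty,2}$ is small, the Hausdorff distance is $O(\norm{\tilde\Psi-\Psi}^*_{\infty,0})$, and the reach is at least $r_*-O(\norm{\tilde\Psi-\Psi}^*_{\infty,2})$.
In place of the auxiliary flows of \cite{chen}, the proof uses one penalized minimization.
This is the standard variational method for error bounds \cite{ekeland,ioffe}.

\subsection{Analysis of the gradient flow and of gradient descent}

\begin{theorem}[Convergence of gradient flows]\label{thm:flow}
Assume (D-2) and (F).
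\begin{enumerate}
\item If $x\in M\oplus\delta_*$, then $\pi^\infty(x)$ exists and lies in $M$.
\item If $x\notin M$ and $z=\pi^\infty(x)\in M$, then the unit velocity of $\pi^t(x)$ converges to a vector normal to $M$ at $z$.
\end{enumerate}
\end{theorem}

The second part is proved by the usual asymptotic integration of a linear system whose coefficients converge exponentially.

\begin{theorem}[Linear convergence]\label{thm:alg}
Assume (D-2) and (F), and let $K=\sup\norm{\nabla\nabla f}$.
Let $x_{t+1}=x_t-\gamma\nabla f(x_t)$ with $x_0\in M\oplus\delta_*$ and $0<\gamma\le1/K$, and put $\theta=1-\gamma\lambda_0^2\Lambda_{\min}$.
Then $x_t$ converges to a point of $M$, and
$$
f(x_t)\le\theta^tf(x_0),\qquad d(x_t,M)\le\theta^{t/2}d(x_0,M).
$$
\end{theorem}

In \cite{chen}, $\Lambda_{\max}\norm{\Psi}^*_{\infty,2}$ stands in for $K$.
It is not an upper bound in general, since $K$ scales quadratically with $\Psi$.
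On $M$ we have $\nabla\nabla f=2G_\Phi^TG_\Phi$, so $K\ge2\lambda_0^2\Lambda_{\min}$.
Hence $\theta\ge1/2$, and $\theta$ is smaller than the factor $1-\gamma\lambda_0^4\Lambda_{\min}^2/K$ derived there for $f$.
The rate for the distance is the same as in \cite{chen}.

\section{Discussion}\label{sec:discuss}

The absence of contraction along $M$ causes no trouble in our proof, because Lemma~\ref{lem:conv} never compares two trajectories.
It uses only that the residual decays and bounds the speed.
Both properties survive differentiation with respect to the initial point.
We note two connections.

\begin{itemize}
\item {\bf Dynamical systems.}
Gaining a derivative by passing to the tangent system is a classical device.
It is used for smooth dependence on initial conditions and, with the fiber contraction theorem, for smoothness of invariant manifolds \cite{hps}.
What we add is that the hypothesis of Lemma~\ref{lem:conv} is preserved by this passage.
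No function space, spectral splitting or fixed point argument is then needed.

\item {\bf Optimization.}
The argument can replace Falconer's theorem in \cite{bcr,sontag}.
Let $g$ be a smooth function on a Riemannian manifold, with a submanifold $S$ of minimizers and a Hessian that is positive definite on the normal space at $z\in S$.
Choose coordinates $(p,q)$, orthonormal at $z$, in which $S=\{q=0\}$.
Then $\nabla g=B(p,q)q$ with $B(p,q)=\int_0^1\partial_q\nabla g(p,tq)\,dt$.
For $R=q$, the matrix $G_R(z)B(z)$ is the normal Hessian, so the gradient flow is damped at $z$.
The induction in the proof of Proposition~\ref{prop:Ck} then applies.
\end{itemize}

\appendix
\section{Proofs}

\subsection{The local center manifold theorem}\label{sec:pfmain}

Besides the implicit function theorem, we use two textbook facts.
The time-$t$ map of a $C^1$ vector field is a $C^1$ diffeomorphism between open sets, and its directional derivatives solve the variational equation.
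If $C^1$ maps and their first derivatives converge uniformly on an open set, the limit is $C^1$ and its derivative is the limit of the derivatives.

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
By continuity there are $a,b,r>0$ such that $w^TG_RBw\ge a\norm{w}^2$ for all $w$, and $\norm{B}\le b$, on the closed ball of radius $r$ about $z$.
As long as $\xi$ remains in this ball,
$$
\frac{d}{dt}\norm{R(\xi)}^2=-2R^TG_RBR\le-2a\norm{R(\xi)}^2,
$$
and therefore
\begin{equation}\label{eq:speed}
\norm{\xi'(t)}\le b\norm{R(\xi(t))}\le b\norm{R(\xi(0))}e^{-at}.
\end{equation}
Let $U=\{x:\norm{x-z}+\frac ba\norm{R(x)}<r\}$.
By \eqref{eq:speed}, a solution starting in $U$ travels at most $\frac ba\norm{R(\xi(0))}$, which is less than its initial distance to the boundary of the ball.
It therefore stays in the ball and exists for all $t\ge0$.
Now \eqref{eq:speed} shows that $\xi$ converges and that $R(\xi(t))\to0$.
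Integrating it over $[t,\infty)$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The gradient flow is the system \eqref{eq:system} with $R=\Phi\in C^2$ and $B=2G_\Phi^T\in C^1$, and it is damped at $z$.

{\bf 1. The doubled system is damped.}
The pair $(x,v)=(\pi^t(x_0),\partial_{v_0}\pi^t(x_0))$ solves $x'=-BR$ and $v'=-(\partial_vB)R-BG_Rv$.
That is, $(x,v)'=-\hat B\hat R$, where
$$
\hat R(x,v)=\begin{pmatrix}R(x)\\ G_R(x)v\end{pmatrix},\qquad
\hat B=\begin{pmatrix}B&0\\ \partial_vB&B\end{pmatrix},\qquad
G_{\hat R}=\begin{pmatrix}G_R&0\\ \partial_vG_R&G_R\end{pmatrix}.
$$
Here $\hat R$ is $C^1$ and $\hat B$ is continuous.
At $(z,0)$, the vector $\hat R$ and the off-diagonal blocks vanish, so $G_{\hat R}\hat B$ is block diagonal with both blocks equal to $G_R(z)B(z)$.
Thus the doubled system is damped at $(z,0)$.

{\bf 2. The limit map is $C^1$ near $z$.}
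Apply Lemma~\ref{lem:conv} to the doubled system.
There are an open neighborhood $V$ of $z$ and $\rho>0$ such that $\pi^t(x)$ and $\partial_v\pi^t(x)$ converge uniformly over $x\in V$ and $\norm{v}\le\rho$, with $\pi^\infty(x)\in M$.
Taking for $v$ the coordinate vectors multiplied by $\rho$, we see that all first partial derivatives converge uniformly.
Hence $\pi^\infty:V\to M$ is $C^1$.

{\bf 3. The basin is a regular level set.}
Near $z$, the set $M$ is a $(d-s)$-dimensional manifold whose points are fixed by $\pi^\infty$.
The differential of $\pi^\infty$ at $z$ is therefore the identity on $T_zM$, and so it maps onto $T_zM$.
After shrinking $V$, the map $\pi^\infty:V\to M$ is a submersion.
Its level set $A(z)\cap V$ is an embedded $C^1$ submanifold of dimension $d-(d-s)=s$.

Given any $x\in A(z)$, choose $t$ with $\pi^t(x)\in V$.
On the open neighborhood $(\pi^t)^{-1}(V)$ of $x$, the set $A(z)$ is the preimage of $A(z)\cap V$ under the diffeomorphism $\pi^t$.
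So $A(z)$ is such a submanifold near each of its points.
\end{proof}

\subsection{The remaining results}

\begin{proof}[Proof of Proposition~\ref{prop:Ck}]
We claim that any system damped at $z$ with $R\in C^{k+1}$ and $B\in C^k$ has a $C^k$ limit map near $z$.
Steps 1 and 2 above prove this for $k=1$.
They also identify the limit map of the doubled system as $(x,v)\mapsto(\pi^\infty(x),\partial_v\pi^\infty(x))$.
For $k\ge2$ we have $\hat R\in C^k$ and $\hat B\in C^{k-1}$, so by induction this map is $C^{k-1}$ near $(z,0)$.
The claim follows.

As in Step 3, the identity $\pi^\infty=\pi^\infty\circ\pi^t$ now shows that $\pi^\infty$ is defined, and is a $C^k$ submersion into $M$, near each point of $\mathcal A_M$.
Finally, the Jacobian of $\pi^t$ at $z\in M$ is $\exp(-2tG_\Phi(z)^TG_\Phi(z))$.
It tends to the orthogonal projection onto $T_zM$, and the kernel of this limit is $T_zA(z)$.
\end{proof}

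The remaining proofs use Taylor's inequality
\begin{equation}\label{eq:taylor}
\norm{R(y)-R(x)-G_R(x)(y-x)}\le\tfrac12L_R\norm{y-x}^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $d(x,M)<r_*$ and let $p\in M$ be a nearest point.
The vector $x-p$ is normal at $p$, so $x-p=G_\Psi(p)^Tw$ with $\norm{w}\le\norm{x-p}/\lambda_0<1/L_\Psi$.
For any other $q\in M$, \eqref{eq:taylor} gives
$$
\norm{x-q}^2-\norm{x-p}^2=\norm{q-p}^2-2w^TG_\Psi(p)(q-p)\ge(1-L_\Psi\norm{w})\norm{q-p}^2>0 .
$$
So the nearest point is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\lambda=\lambda_0-\epsilon_1$ and let $R$ be either $\Psi$ or $\tilde\Psi$.
The singular values of $G_R$ exceed $\lambda$ on $M\oplus\delta_0$, and by (F) this set contains $\{\norm{R}\le c_0/2\}$.

Suppose that $\norm{R(x)}\le c_0/2$, and let $y$ minimize the continuous coercive function $\norm{R(y)}+\lambda\norm{y-x}$.
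The minimum is at most $\norm{R(x)}$, so $y\in M\oplus\delta_0$.
If $R(y)\neq0$, the gradient $G_R^TR/\norm{R}$ of $\norm{R}$ at $y$ has length greater than $\lambda$, and a small step against it lowers the sum.
Hence $R(y)=0$, and
\begin{equation}\label{eq:error}
d(x,\{R=0\})\le\norm{R(x)}/\lambda\qquad\text{whenever }\norm{R(x)}\le c_0/2 .
\end{equation}

Each of $\Psi,\tilde\Psi$ has norm at most $\epsilon_0$ on the zero set of the other, so \eqref{eq:error} gives claim 2.
Consequently $\tilde M\oplus(\delta_0-\eta)\subset M\oplus\delta_0$.
Outside $\tilde M\oplus(\delta_0-\eta)$, \eqref{eq:error} gives $\norm{\tilde\Psi}>\min\{c_0/2,\lambda(\delta_0-\eta)\}$.
This proves claim 1.
Claim 3 is Theorem~\ref{thm:reach} applied to $\tilde\Psi$.
\end{proof}

The last two proofs share one estimate.
Put $\mu=\lambda_0\sqrt{\Lambda_{\min}}$, so that $L_\Phi\delta_*\le\mu/4$.
Let $x\in M\oplus\delta_*$, let $p\in M$ be a nearest point, and let $h=x-p$.
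Since $h$ is normal at $p$, we have $\norm{G_\Phi(p)h}\ge\mu\norm{h}$.
By \eqref{eq:taylor}, both $G_\Phi(p)h$ and $G_\Phi(x)h$ lie within $\mu\norm{h}/8$ of $\Phi(x)$.
Using $h^T\nabla f(x)=2\Phi(x)^TG_\Phi(x)h$, we obtain in turn
\begin{equation}\label{eq:tube}
\sqrt{f(x)}\ge\tfrac78\mu\norm{h},\qquad
h^T\nabla f(x)\ge\tfrac{12}{7}f(x),\qquad
\norm{\nabla f(x)}\ge\tfrac32\mu\sqrt{f(x)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Under (D-2), $\nabla f$ is Lipschitz, so the flow is unique and global.
We may assume $x\notin M$, and then $f>0$ along the trajectory.

{\bf 1. Convergence radius.}
At a point with distance $\delta_*$ from $M$, \eqref{eq:tube} shows that the flow strictly decreases the distance to the nearest point $p$.
So the trajectory cannot leave $M\oplus\delta_*$.
Along it, \eqref{eq:tube} gives $-(\sqrt f)'\ge\frac34\mu\norm{\nabla f}$ and $f'\le-\frac94\mu^2f$.
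By the first inequality the trajectory has finite length and converges.
By the second its limit is in $M$.

{\bf 2. Terminal orientation.}
The residual $y(t)=\Phi(\pi^t(x))$ solves $y'=-S(t)y$, where $S(t)$ is $2G_\Phi G_\Phi^T$ evaluated at $\pi^t(x)$.
By Lemma~\ref{lem:conv} at $z$, we have $S(t)=S+O(e^{-at})$ for a symmetric matrix $S$.

Let $E=\{\beta\in\R:y=O(e^{-\beta t})\}$.
This is a half-line containing $0$.
It is bounded above, because $S(t)$ is bounded and $y(0)\ne0$.
Choose $\beta\in E$ so that $\nu=\beta+a$ is neither in $E$ nor an eigenvalue of $S$.
Then $y'+Sy=O(e^{-\nu t})$.
In an orthonormal eigenbasis of $S$, with eigenvalues $\sigma_i$, this reads $(e^{\sigma_it}y_i)'=O(e^{(\sigma_i-\nu)t})$.
Integration gives
$$
y_i=\alpha_ie^{-\sigma_it}+O(e^{-\nu t}),\qquad\text{with }\alpha_i=0\text{ if }\sigma_i>\nu .
$$
Since $\nu\notin E$, some $\alpha_i$ is nonzero.
Let $\sigma$ be the least $\sigma_i$ with $\alpha_i\ne0$.
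Then $e^{\sigma t}y(t)\to w\ne0$.
So $e^{\sigma t}\frac{d}{dt}\pi^t(x)$ tends to $-2G_\Phi(z)^Tw$, which is a nonzero normal vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take $x,p,h$ as in \eqref{eq:tube}, and let $x^+=x-\gamma\nabla f(x)$.
Since $\gamma\le1/K$, \eqref{eq:taylor} and \eqref{eq:tube} give
$$
0\le f(x^+)\le f(x)-\tfrac\gamma2\norm{\nabla f(x)}^2\le\theta f(x).
$$
In particular $\gamma\norm{\nabla f(x)}^2\le2f(x)$. By \eqref{eq:tube} again,
$$
d(x^+,M)^2\le\norm{h-\gamma\nabla f(x)}^2\le\norm{h}^2-\tfrac{24}{7}\gamma f(x)+2\gamma f(x)\le\big(1-\tfrac{35}{32}\gamma\mu^2\big)\norm{h}^2\le\theta\norm{h}^2 .
$$
Thus $x^+\in M\oplus\delta_*$, and both rates follow by induction.
The steps have length at most $\sqrt{2\gamma f(x_t)}$, which is summable, so $x_t$ converges to a point of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bcr} N. Boumal, C. Criscitiello and Q. Rebjock (2026). Smooth, globally Polyak--{\L}ojasiewicz functions are nonlinear least-squares. arXiv:2604.07972.

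\bibitem{chen} Y.-C. Chen (2020). Solution manifold and its statistical applications. arXiv:2002.05297.

\bibitem{ekeland} I. Ekeland (1974). On the variational principle. \emph{J. Math. Anal. Appl.} {\bf 47}, 324--353.

\bibitem{falconer} K. J. Falconer (1983). Differentiation of the limit mapping in a dynamical system. \emph{J. London Math. Soc. (2)} {\bf 27}, 356--372.

\bibitem{federer} H. Federer (1959). Curvature measures. \emph{Trans. Amer. Math. Soc.} {\bf 93}, 418--491.

\bibitem{hps} M. W. Hirsch, C. C. Pugh and M. Shub (1977). \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer.

\bibitem{ioffe} A. D. Ioffe (1979). Regular points of Lipschitz functions. \emph{Trans. Amer. Math. Soc.} {\bf 251}, 61--69.

\bibitem{loj} S. {\L}ojasiewicz (1963). Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS, 87--89.

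\bibitem{os} S. Oymak and M. Soltanolkotabi (2018). Overparameterized nonlinear learning: gradient descent takes the shortest path? arXiv:1812.10004.

\bibitem{polyak} B. T. Polyak (1963). Gradient methods for the minimisation of functionals. \emph{USSR Comput. Math. Math. Phys.} {\bf 3}, 864--878.

\bibitem{psw} J. Pr\"uss, G. Simonett and M. Wilke (2012). Invariant foliations near normally hyperbolic equilibria for quasilinear parabolic problems. arXiv:1206.1162.

\bibitem{qiao} W. Qiao (2026). Stable density ridges: consistency and convergence of subspace constrained mean shift. arXiv:2608.05112.

\bibitem{sontag} E. D. Sontag (2026). Smooth globally PLI functions are nonlinear least-squares, and so are their gradient-dominated cousins. arXiv:2608.08849.

\end{thebibliography}

\end{document}
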